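\documentclass[onecolumn,journal,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}

\title{Wiretap Coding with a Random Oracle\\ and a Fully Adaptive Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wiretap channel has zero secrecy capacity when the eavesdropper is less noisy than the receiver. With program obfuscation, secrecy against efficient eavesdroppers remains possible unless the receiver's channel is degraded. We study whether a random oracle, or a one-way function used as a black box, can replace obfuscation. We attack codes with $n$ channel uses and $T$ oracle queries, with no restriction on the adaptivity of the decoder. The attack makes quasi-polynomially many queries and succeeds whenever the eavesdropper is less noisy by a margin of order $\log^4(nT)$. For a binary symmetric channel of correlation $\lambda^{-a}$ and an erasure channel that reveals a fraction $\lambda^{-b}$ of the input, this places the random-oracle threshold at $b=2a$, the information-theoretic value, whereas obfuscation reaches $b=a$. It also rules out every fully black-box construction from one-way functions whose cost is polynomial in the security parameter and in the inverse distance from degradedness. The proof rests on a form of the Csisz\'ar--K\"orner inequality that tolerates leakage of the channel noise. The case of one fixed pair of channels with arbitrary polynomial cost is not resolved here.
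\end{abstract}

\section{Introduction}

In the wiretap channel of Wyner~\cite{wyner}, a sender uses channel noise to keep a message from an eavesdropper without a shared key. Csisz\'ar and K\"orner~\cite{ck} showed that this is possible exactly when the eavesdropper's channel is not \emph{less noisy}~\cite{km} than the receiver's. Being less noisy is weaker than being able to simulate the receiver. So there are channels on which the eavesdropper learns the message although she cannot imitate the decoder.

Ishai, Korb, Lou and Sahai~\cite{ikls} showed that cryptography can exploit this difference. Using ideal obfuscation, they obtained secrecy against efficient eavesdroppers whenever the receiver's channel is not a degraded version of the eavesdropper's. Ishai, Jain, Lou, Sahai and Zhandry~\cite{ijlsz} obtained the same result for binary-input channels from indistinguishability obfuscation and injective one-way functions. These works leave open how weak an assumption suffices. The most basic form of the question is whether symmetric cryptography is enough, that is, whether a random oracle helps beyond the Csisz\'ar--K\"orner bound.

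Questions of this kind are usually answered by the method of Impagliazzo and Rudich~\cite{ir}, sharpened by Barak and Mahmoody~\cite{bm}. The eavesdropper makes every query that an honest party is likely to have made, and then simulates that party. Here she cannot simulate the receiver. The less noisy ordering does say that she predicts his next useful query as well as he does, provided that what she has learned so far is independent of her channel noise given the input. But she chose her earlier queries by looking at her channel output, so this independence fails after the first round. Spending an independent observation on each round handles only as many rounds as there are observations.

Our main result is that polylogarithmically many independent observations handle polynomially many rounds. The observations are arranged in levels. A level chooses a query by a vote among its observations, and it acts only when all lower levels have no proposal. We show that each level acts at most half as often as the level below it. After logarithmically many levels, the receiver has nothing left to find. The analysis uses a new inequality: for any predictable choice of steps in a sequence of disclosures, the less noisy ordering holds up to an error proportional to the \emph{total} information disclosed about the noise.

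As a consequence, the random-oracle threshold for a weak binary symmetric channel against an erasure channel lies within a polylogarithmic factor of the Csisz\'ar--K\"orner threshold. The general feasibility result of~\cite{ikls} therefore has no fully black-box counterpart from one-way functions with cost polynomial in the inverse distance from degradedness. Our margin grows with the size of the code, so we do not rule out a construction whose cost grows much faster than this.

We use the heavy-query procedure of~\cite{ir,bm} and the sum identity of~\cite{ck}. Our leakage bound is a variant of the fact that independent observers cannot agree on more randomness than they communicate~\cite{ac}. Bounding the bias of adaptive choices by an information measure is familiar from adaptive data analysis~\cite{dfh,rz}, and voting among independent copies is used for a similar purpose in robust streaming~\cite{hkmms}. A black-box separation involving another noise-tolerant primitive, pseudorandom codes, appears in~\cite{prc}.

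Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Section~\ref{sec:ineq} proves the inequality. Section~\ref{sec:attack} describes the attack and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:apps} treats binary channels and one-way functions, and Section~\ref{sec:concl} concludes. A martingale lemma is proved in the Appendix.

\section{Problem Statement}
\label{sec:model}

All alphabets are finite, entropies are in nats, and $h$ is the binary entropy function. The receiver and the eavesdropper observe the input through discrete memoryless channels $W_B$ and $W_E$. Only these two marginal channels matter, so we take their outputs to be independent given the input.

\subsection{Codes with a random oracle}

A \emph{random oracle} is a family $\Or=(\Or(q))_{q\in\mathcal D}$ of independent random variables indexed by a finite ordered set of \emph{positions}. All three terminals may query it. We count queries and place no limit on computation.

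\begin{defn}
An $(n,T,\delta)$ code consists of an encoder and a decoder, each making at most $T$ adaptive queries. The encoder is randomized and produces a message $M\in\mathcal M$, a channel input $X^n$ and a public string $P$. The decoder receives $P$ and the output $Y$ of $W_B^n$, and satisfies $\Pr(\Dec^{\Or}(Y,P)\ne M)\le\delta$. The eavesdropper receives $P$ and the output of $W_E^n$.
\end{defn}

The message may be an input with a given distribution, or a key chosen by the encoder. The sequence $X^n$ may also be a source that the encoder merely observes, so one-way key agreement from correlated sources is included. By fixing its coins, we may assume that the decoder is deterministic.

Let $\Omega$ be the encoder's view, consisting of its message, coins, queries and answers. Let $Q$ be the set of positions it queries. Given $\Omega$, the oracle values outside $Q$ are independent and have their prior distributions.

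\subsection{The eavesdropper's margin}

For channels $V,V'$ with a common input alphabet, write $V'\preceq_\kappa V$ if $I(U;Z')\le\kappa\, I(U;Z)$ for every Markov chain $U\to X\to(Z,Z')$ in which $Z,Z'$ are the outputs of $V,V'$. The case $\kappa=1$ is the less noisy ordering. Call $V$ \emph{diffuse} if there is a distribution $r$ such that
\[
\tfrac12 r(v)\le V(v|x)\le\tfrac32 r(v)\qquad\text{for all }x,v .
\]

\begin{defn}
\label{def:margin}
The eavesdropper has \emph{margin $L$} if $W_B$ is diffuse and there is a diffuse channel $V$, with output alphabet $\mathcal V$, such that
\begin{enumerate}
\item $W_B\preceq_{1/3}V$, and
\item one output of $W_E$ can be degraded to $L$ outputs of $V$ that are independent given the input.
\end{enumerate}
\end{defn}

Let $\mathrm{BSC}[\rho]$ be the binary symmetric channel with crossover probability $(1-\rho)/2$. Let $\mathrm{BEC}[\alpha]$ reveal its input with probability $\alpha$ and erase it otherwise. Then $\mathrm{BEC}[\alpha]$ is less noisy than $\mathrm{BSC}[\rho]$ exactly when $\alpha\ge\rho^2$, and it can be degraded to $\mathrm{BSC}[\rho]$ exactly when $\alpha\ge\rho$. Section~\ref{sec:apps} shows that the margin is at least $\lfloor\alpha/(12\rho^2)\rfloor$. Pairs that are not degraded can therefore have arbitrarily large margin.

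\section{Statement of Main Results}
\label{sec:results}

\subsection{The attack}

\begin{thm}
\label{thm:main}
There is an absolute constant $c$ with the following property. Consider an $(n,T,\delta)$ code and an eavesdropper with margin $L$. Let $N\ge\max\{3,n,T,|\mathcal V|\}$ be an integer, and suppose that
\[
L\ge 2^{16}\lceil 2\log_2N\rceil^4,\qquad \delta':=\delta+4/N\le\tfrac12 .
\]
Then the eavesdropper has a strategy that makes at most $\exp(c\ln^5N)$ queries and whose view $\mathcal E$ satisfies
\[
H(M\mid\mathcal E)\le h(\delta')+\delta'\ln(|\mathcal M|-1).
\]
In particular, she recovers a one-bit message with error probability at most $h(\delta')/(2\ln2)$.
\end{thm}

\subsection{Binary symmetric and erasure channels}

Let $\lambda$ be a security parameter. A \emph{polynomial family} is a sequence of codes for a uniform one-bit message with $n,T\le\lambda^{O(1)}$ and $\delta\to0$.

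\begin{thm}
\label{thm:binary}
Let $W_B=\mathrm{BSC}[\rho]$ and $W_E=\mathrm{BEC}[\alpha]$, where $\rho$ and $\alpha$ depend on $\lambda$.
\begin{enumerate}
\item If $\alpha/(\rho^2\ln^4\lambda)\to\infty$, then for every polynomial family an eavesdropper making $\exp(O(\ln^5\lambda))$ queries recovers the message with probability tending to one.
\item If $\alpha/\rho^2\to0$ and $1/\rho\le\lambda^{O(1)}$, then some polynomial family makes no queries and has error and leakage $e^{-\Omega(\lambda)}$.
\end{enumerate}
In particular, for $\rho=\lambda^{-a}$ and $\alpha=\lambda^{-b}$ with $a,b>0$, security against $2^{\lambda^{\Omega(1)}}$ queries is possible if $b>2a$ and impossible if $b<2a$.
\end{thm}

The second part is classical and is included to locate the threshold.

\subsection{Constructions from one-way functions}

Following~\cite{rtv}, a \emph{fully black-box construction} consists of polynomial-time oracle algorithms $\mathrm{Enc}$, $\Dec$ and $\mathrm{Red}$ such that the following hold for every length-preserving function $f$. The code $(\mathrm{Enc}^f,\Dec^f)$ for a one-bit message has vanishing error. Whenever an eavesdropper $A$, efficient or not, guesses the message with non-negligible advantage, $\mathrm{Red}^{A,f}$ inverts $f$ with non-negligible probability.

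\begin{thm}
\label{thm:bb}
If $\alpha/(\rho^2\ln^4\lambda)\to\infty$, there is no fully black-box construction from one-way functions for the pair $(\mathrm{BSC}[\rho],\mathrm{BEC}[\alpha])$. This holds in particular for the non-degraded pair $\rho=(\ln\lambda)^{-5}$, $\alpha=\rho/2$. Hence no fully black-box construction handles all pairs $(\mathrm{BSC}[\rho],\mathrm{BEC}[\alpha])$ with $\alpha<\rho$ in time polynomial in $\lambda$ and $1/(\rho-\alpha)$.
\end{thm}

\subsection{Remarks}

\begin{enumerate}
\item With ideal obfuscation, polynomial cost is possible. We recall the construction of~\cite{ikls} for $\alpha\le\rho/2$. The sender transmits a uniform $x\in\{\pm1\}^n$ and publishes a black box that returns the message on input $y\in\{\pm1\}^n$ if $\langle x,y\rangle\ge3\rho n/4$. By Hoeffding's inequality the receiver fails with probability at most $e^{-\rho^2n/32}$. Except with the same probability, the eavesdropper sees at most $5\rho n/8$ symbols. Each of her attempts then succeeds with probability at most $e^{-\rho^2n/128}$. So $n=O(\lambda/\rho^2)$ gives exponential security. For $\rho=\lambda^{-a}$ and $\alpha=\lambda^{-b}$ this covers all $b>a$. Thus obfuscation succeeds and a random oracle fails on the whole range $a<b<2a$.

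\item For a fixed pair of channels, Theorem~\ref{thm:main} applies to codes of size $N\le\exp(\Omega(L^{1/4}))$. It does not apply to all polynomial families for that pair. We have not optimized the constants or the powers of the logarithm.
\end{enumerate}

\section{The Less Noisy Ordering with Leaked Noise}
\label{sec:ineq}

Let $G$ be a random variable that determines $X^n$. Let $Z=Z^n$ and $Z'=Z'^n$ be the outputs of memoryless channels $V$ and $V'$ with input $X^n$, the noises being independent of each other and of $G$. Let $F_0,\dots,F_s$ be random variables, each a function of the next. They may depend on $(G,Z,Z')$ in any way. For each $t<s$ let $E_t$ be a set of values of $F_t$. For a random variable $A$ define
\begin{equation}
\cI(A)=\sum_{t<s}\sum_{f\in E_t}\Pr(F_t=f)\,I(F_{t+1};A\mid F_t=f).
\label{eq:I}
\end{equation}
This is the information about $A$ disclosed in the selected steps.

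\begin{lemma}
\label{lem:ineq}
Let $0<\eta\le1/8$. Suppose that $V,V'$ are diffuse and $V'\preceq_\kappa V$ with $\kappa\le e^{-8\eta}$. Then
\begin{equation}
\cI(Z')\le\cI(Z)+\frac{50}{\eta^2}\Big\{I(Z;F_s\mid G,Z')+I(Z';F_s\mid G,Z)\Big\}.
\label{eq:ineq}
\end{equation}
\end{lemma}

The leakage is charged once, however many steps are selected. The reason is the following statement, proved in the Appendix. Put $\phi(x,y)=x\ln(x/y)-x+y$, with $\phi(0,0)=0$.

\begin{lemma}
\label{lem:mart}
Let $(p_t)_{t=0}^s$ and $(w_t)_{t=0}^s$ be martingales for the same filtration on a finite probability space, with $p_t\ge0$ and $w_t\in[\frac12,\frac32]$. Let $\chi_t\in\{0,1\}$, and put
\[
\Phi(x)=\E\sum_{t<s}\chi_t\,\phi(x_{t+1},x_t),\qquad \beta=\E\,\phi(p_s,w_s).
\]
For $0<\eta\le1/8$,
\[
\Phi(p)\le e^{4\eta}\Phi(w)+50\beta/\eta^2,\qquad \Phi(w)\le e^{4\eta}\Phi(p)+50\beta/\eta^2 .
\]
\end{lemma}

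\begin{IEEEproof}[Proof of Lemma~\ref{lem:ineq}]
Let $B_i=(Z'^{\,i-1},Z_{i+1}^n)$. For any $A$, telescoping $I(A;Z'^{\,i},Z_{i+1}^n)$ over $i$ gives the sum identity
\[
I(A;Z')-I(A;Z)=\sum_{i=1}^n\big\{I(A;Z'_i\mid B_i)-I(A;Z_i\mid B_i)\big\}.
\]
It holds for every joint distribution, so we may apply it to $A=F_{t+1}$ conditionally on $F_t=f$. Hence
\begin{equation}
\cI(Z')-\cI(Z)=\sum_{i=1}^n\big\{\cI_i(Z'_i)-\cI_i(Z_i)\big\},
\label{eq:sum}
\end{equation}
where $\cI_i$ is defined as in~\eqref{eq:I} with additional conditioning on $B_i$.

Fix $i$, and put $\cG_t=(F_t,B_i)$ and $\chi_t=\ind\{F_t\in E_t\}$. Then
\[
\cI_i(A)=\E\sum_{t<s}\chi_t\,D\big(P_{A|\cG_{t+1}}\,\|\,P_{A|\cG_t}\big).
\]
Let $\tilde Z,\tilde Z'$ be outputs of $V,V'$ on input $X_i$, generated with fresh noise. Given any value of $\cG_t$, the chain $F_{t+1}\to X_i\to(\tilde Z,\tilde Z')$ is Markov, with these two channels. Therefore
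\begin{equation}
\cI_i(\tilde Z')\le\kappa\,\cI_i(\tilde Z).
\label{eq:clean}
\end{equation}

Let $r$ be the reference distribution of $V$. For each $v$ with $r(v)>0$, apply Lemma~\ref{lem:mart} to
\[
p_t=\frac{\Pr(Z_i=v\mid\cG_t)}{r(v)},\qquad w_t=\frac{\Pr(\tilde Z=v\mid\cG_t)}{r(v)} .
\]
Here $w_t\in[\frac12,\frac32]$ because $V$ is diffuse. After multiplying by $r(v)$ and summing over $v$, the quantities $\Phi(p)$ and $\Phi(w)$ become $\cI_i(Z_i)$ and $\cI_i(\tilde Z)$. The quantity $\beta$ becomes
\begin{equation}
\E\,D\big(P_{Z_i|\cG_s}\,\|\,P_{\tilde Z|\cG_s}\big)\le I(Z_i;\cG_s\mid X_i)\le I(Z_i;F_s\mid G,Z',Z_{i+1}^n)=:\beta_i .
\label{eq:beta}
\end{equation}
The first inequality in~\eqref{eq:beta} follows from convexity of the divergence, on conditioning on $X_i$. The second holds because $Z_i$ is independent of $(G,Z',Z_{i+1}^n)$ given $X_i$. The same argument applies to $V'$, with $\beta'_i=I(Z'_i;F_s\mid G,Z,Z'^{\,i-1})$. We obtain
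\[
\cI_i(\tilde Z)\le e^{4\eta}\cI_i(Z_i)+50\beta_i/\eta^2,\qquad
\cI_i(Z'_i)\le e^{4\eta}\cI_i(\tilde Z')+50\beta'_i/\eta^2 .
\]
Together with~\eqref{eq:clean} and $\kappa e^{8\eta}\le1$, these give
\[
\cI_i(Z'_i)-\cI_i(Z_i)\le50(\beta_i+\beta'_i)/\eta^2 .
\]
By the chain rule, $\sum_i\beta_i=I(Z;F_s\mid G,Z')$ and $\sum_i\beta'_i=I(Z';F_s\mid G,Z)$. Substituting in~\eqref{eq:sum} proves~\eqref{eq:ineq}.
\end{IEEEproof}

\section{Construction of the Attack}
\label{sec:attack}

We first describe a \emph{reference experiment} in which a transcript of oracle values is built with occasional help from the receiver. Section~\ref{sec:analysis} shows that this help is almost never used, so the eavesdropper can run the experiment alone.

\subsection{Parameters and observations}

Set
\begin{gather*}
k=\lceil2\log_2N\rceil,\quad u=5\ln N,\quad S=3N^2,\quad \xi=N^{-2},\quad D=3200k^2,\quad m=8Dk,\\
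\Lambda_j=u+7Du\,(k+1-j)\quad(1\le j\le k+1),\qquad \Lambda_0=\Lambda_1+2u,\\
\Gamma=\prod_{j=1}^k\big(1+2m\,e^{\Lambda_j}\big),\qquad \varepsilon=e^{-\Lambda_0}/\Gamma .
\end{gather*}
Then $\ln(1/\varepsilon)=O(k\Lambda_1)=O(\ln^5N)$.

For $1\le j\le k$, let $V_j$ be $V$ followed by an erasure channel that keeps its input with probability $e^{-(j-1)/k}$. In particular $V_1=V$. Put $V_{k+1}=W_B$. All these channels are diffuse. Erasure multiplies mutual information by the probability of keeping the symbol, and $1/3<1/e$. Hence
\begin{equation}
V_j\preceq_{\exp(-1/k)}V_{j-1},\qquad 2\le j\le k+1 .
\label{eq:ladder}
\end{equation}

Since $2km+1\le2^{16}k^4\le L$, the eavesdropper can generate the following length-$n$ sequences, independent given $X^n$:
\begin{itemize}
\item for each \emph{level} $j\in\{1,\dots,k\}$, outputs $Z_{j,1},\dots,Z_{j,2m}$ of $V_j^n$;
\item one output $Z_0$ of $V^n$, which is reserved for the final decoding.
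\end{itemize}
The receiver is level $k+1$, and we write $Z_{k+1,a}=Y$ for every $a$.

\subsection{The reference experiment}

The transcript initially consists of $P$. To \emph{open} a position $q$ is to append $(q,\Or(q))$ to it. Each conditional probability below is computed in the experiment as defined up to that point. For $t=1,\dots,S$, do the following.

\begin{enumerate}
\item \emph{Heavy queries.} While some unopened position $q$ satisfies $\Pr(q\in Q\mid\text{transcript})\ge\varepsilon$, open the first such position.

\item \emph{Target.} Draw an independent copy $\Or'_t$ of the entire oracle and append it to the transcript. Call the resulting transcript $C_t$ and the set of opened positions $K_t$. Let $\Or_t$ agree with $\Or$ on $K_t$ and with $\Or'_t$ elsewhere. Let $q_t^{k+1}$ be the first query of $\Dec^{\Or_t}(Y,P)$ that lies in $Q\setminus K_t$, or $\bot$ if there is none.

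\item \emph{Proposals.} For $j=k,k-1,\dots,1$, define
\begin{equation}
\pi_t^{j,a}(q)=\Pr\big(q_t^{j+1}=q\mid C_t,Z_{j,a}\big),\qquad q\in\mathcal D .
\label{eq:pi}
\end{equation}
If some $q\in\mathcal D$ satisfies
\begin{equation}
\frac1{2m}\sum_{a=1}^{2m}\ln\frac1{\pi_t^{j,a}(q)}\le\Lambda_j,
\label{eq:vote}
\end{equation}
let $q_t^j$ be the first such $q$, and say that level $j$ \emph{proposes}. Otherwise put $q_t^j=q_t^{j+1}$.

\item \emph{Update.} Let $J_t$ be the lowest level that proposes. If no level proposes, put $J_t=k+1$ when $q_t^{k+1}\ne\bot$, and $J_t=0$ otherwise. Put $q_t=q_t^1$. Append $J_t$, then append $q_t$, and then open $q_t$ if $J_t\ne0$.
\end{enumerate}

Two facts follow directly from the definition. First, for $j\le k$, whether level $j$ proposes and what it proposes depend only on $C_t$ and the observations of level $j$. Second, if $J_t=j\ge1$, then $q_t=q_t^j$ and no lower level proposes.

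Let $C$ be the final transcript, and let $G=(\Omega,\Or,\Or'_1,\dots,\Or'_S)$. Then $C$ is a function of $G$ and the observations of levels $1,\dots,k+1$.

\subsection{The eavesdropper's strategy}

The eavesdropper chooses $\tau$ uniformly from $\{1,\dots,S\}$. She runs the experiment up to the formation of $C_\tau$, using the functions of the transcript and her observations that were defined above. She generates the tables $\Or'_t$ herself, and she records $J_t=0$ and $q_t=\bot$ whenever none of her $k$ levels proposes. She gives up if she meets a conditional probability that is undefined, or if phase~1 requires more than $NT/\varepsilon$ queries in total.

Let $\hat C$ be her version of $C_\tau$, or a failure symbol if she gives up. She estimates $M$ from $(\hat C,Z_0)$. She makes at most $NT/\varepsilon+S=\exp(O(\ln^5N))$ queries.

\section{Analysis of the Attack (Theorem~\ref{thm:main})}
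\label{sec:analysis}

In the reference experiment, let
\[
R_j=\sum_{t=1}^S\Pr(J_t=j),\qquad 1\le j\le k+1,
\]
be the expected number of steps taken by level $j$. We use the following estimate several times. If $p_1,\dots,p_S$ are random variables in $[0,1]$ with $\sum_t\E p_t=R$, then
\begin{equation}
\sum_t\E\Big[p_t\ln\frac e{p_t}\Big]\le R\ln\frac{eS}R\le R\ln\frac S\xi+\xi\le uR+\xi .
\label{eq:timing}
\end{equation}
The first inequality is Jensen's. The second uses $R\ln(e\xi/R)\le\xi$, and the third uses $S/\xi=3N^4\le N^5$. Note also that $h(p)\le p\ln(e/p)$.

\subsection{Leakage of each level}

Let $Z_{-j}$ denote the observations of all levels in $\{1,\dots,k+1\}$ other than $j$, and define
\[
\ell_j=\frac1{2m}\sum_{a=1}^{2m}I(Z_{j,a};C\mid G,Z_{-j}).
\]

\begin{lemma}
\label{lem:leak}
For $1\le j\le k+1$, we have $\ell_j\le2uR_j+\xi$.
\end{lemma}

\begin{IEEEproof}
Put $B=(G,Z_{-j})$. Given $B$, the transcript is determined by the pairs $(J_t,q_t)$. Moreover, given $(B,C_t)$ and the event $J_t\ne j$, the pair $(J_t,q_t)$ is determined. Indeed, it then comes from the lowest proposing level other than $j$, or, failing that, from the target. When $j=k+1$ and no level proposes, it equals $(0,\bot)$. So at each step it suffices to describe the indicator of $J_t=j$ and, on that event, the position $q_t$.

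Suppose first that $j\le k$. Split the observations of level $j$ into halves $A=(Z_{j,a})_{a\le m}$ and $A'=(Z_{j,a})_{a>m}$. These $2m$ observations are independent given $B$, so
\begin{equation}
\sum_{a\le m}I(Z_{j,a};C\mid B)\le I(A;C\mid B,A')\le H(C\mid B,A').
\label{eq:half}
\end{equation}
The function $\bar\pi_t(q)=\prod_{a>m}\pi_t^{j,a}(q)^{1/m}$ is determined by $(C_t,A')$. It has total mass at most one, by the inequality of arithmetic and geometric means. The terms of~\eqref{eq:vote} are nonnegative, so $\ln(1/\bar\pi_t(q_t))\le2\Lambda_j$ when $J_t=j$. Bounding entropy by cross-entropy and using~\eqref{eq:timing},
\[
H(C\mid B,A')\le\sum_t\big\{h(\Pr(J_t=j))+2\Lambda_j\Pr(J_t=j)\big\}\le(2\Lambda_j+u)R_j+\xi .
\]
The same bound holds with the halves exchanged. Therefore $\ell_j\le\{(2\Lambda_1+u)R_j+\xi\}/m$. The claim follows, since $2\Lambda_1+u=(14Dk+3)u\le2mu$.

If $j=k+1$, then on the event $J_t=k+1$ the position $q_t$ lies in $Q$, a set of size at most $T$ determined by $G$. Hence $\ell_{k+1}\le H(C\mid B)\le(u+\ln T)R_{k+1}+\xi\le2uR_{k+1}+\xi$.
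\end{IEEEproof}

\subsection{Activity of each level}

For $1\le j\le k+1$ and a random variable $A$, define
\[
\cH_j(A)=\sum_{t=1}^S\E\Big[\ind\{J_t=j\}\ln\frac1{\Pr(q_t\mid C_t,J_t,A)}\Big],
\]
and write $\cH_j(\emptyset)$ when there is no $A$. Consider the sequence of partial transcripts, and select the steps from $(C_t,J_t)$ to $(C_t,J_t,q_t)$ on the event $J_t=j$. For this selection, the quantity~\eqref{eq:I} is
\begin{equation}
\cI(A)=\cH_j(\emptyset)-\cH_j(A).
\label{eq:IH}
\end{equation}

\begin{lemma}
\label{lem:surprise}
The following bounds hold:
\begin{align}
\frac1{2m}\sum_a\cH_j(Z_{j,a})&\le\Lambda_jR_j, &&1\le j\le k+1,\label{eq:up}\\
\frac1{2m}\sum_a\cH_j(Z_{j-1,a})&\ge(\Lambda_{j-1}-u)R_j-\xi, &&2\le j\le k+1,\label{eq:low}\\
\cH_1(\emptyset)&\ge(\Lambda_0-u)R_1-\xi .\label{eq:pub}
\end{align}
\end{lemma}

\begin{IEEEproof}
For $j\le k$, the function $\pi_t^{j,a}$ is determined by $(C_t,Z_{j,a})$ and has mass at most one. Bounding entropy by cross-entropy, averaging over $a$ and using~\eqref{eq:vote} gives~\eqref{eq:up}. For $j=k+1$, the position $q_t$ is one of the at most $T$ queries of $\Dec^{\Or_t}(Y,P)$. These queries are determined by $(C_t,Y)$, and $\ln T\le\Lambda_{k+1}$.

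To prove~\eqref{eq:low}, put $p_t^a=\Pr(J_t=j\mid C_t,Z_{j-1,a})$. On the event $J_t=j$ we have $q_t=q_t^j$, so~\eqref{eq:pi} gives
\[
\Pr(q_t=q\mid C_t,J_t=j,Z_{j-1,a})\le\pi_t^{j-1,a}(q)/p_t^a .
\]
On the same event level $j-1$ does not propose, so the average of $\ln(1/\pi_t^{j-1,a}(q_t))$ over $a$ exceeds $\Lambda_{j-1}$. Finally,
\[
\sum_t\E\big[\ind\{J_t=j\}\ln(1/p_t^a)\big]=\sum_t\E\big[p_t^a\ln(1/p_t^a)\big]\le uR_j+\xi
\]
by~\eqref{eq:timing}. These three statements give~\eqref{eq:low}.

To prove~\eqref{eq:pub}, fix $q\in\mathcal D$. If $q_t^j=q$, then either $q_t^{j+1}=q$ or $\pi_t^{j,a}(q)\ge e^{-\Lambda_j}$ for some $a$. Since $\E[\pi_t^{j,a}(q)\mid C_t]=\Pr(q_t^{j+1}=q\mid C_t)$, Markov's inequality gives
\[
\Pr(q_t^j=q\mid C_t)\le\big(1+2m\,e^{\Lambda_j}\big)\Pr(q_t^{j+1}=q\mid C_t).
\]
The target lies in $Q\setminus K_t$ or equals $\bot$. Phase~1 has ended and $\Or'_t$ is independent of the past, so $\Pr(q_t^{k+1}=q\mid C_t)\le\varepsilon$. It follows that
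\[
\Pr(q_t=q\mid C_t)\le\Gamma\varepsilon=e^{-\Lambda_0}.
\]
Dividing by $\Pr(J_t=1\mid C_t)$ and using~\eqref{eq:timing} as before gives~\eqref{eq:pub}.
\end{IEEEproof}

\begin{lemma}
\label{lem:decay}
We have $R_1\le N$, and $R_j\le\frac12R_{j-1}+\xi$ for $2\le j\le k+1$. Consequently,
\begin{equation}
R_{k+1}\le2/N,\qquad \sum_{j=1}^{k+1}R_j\le3N .
\label{eq:counts}
\end{equation}
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:IH} and the chain rule, $\cH_1(\emptyset)-\cH_1(Z_{1,a})\le I(Z_{1,a};C)\le n\ln|\mathcal V|$. Average over $a$ and use~\eqref{eq:up} and~\eqref{eq:pub}. Since $\Lambda_0-\Lambda_1=2u$, we get $uR_1\le N\ln N+\xi$, and hence $R_1\le N$.

Now let $j\ge2$. By~\eqref{eq:ladder}, Lemma~\ref{lem:ineq} applies with $Z=Z_{j-1,a}$, $Z'=Z_{j,a}$ and $\eta=1/(8k)$. Its constant is $50/\eta^2=D$. The observations of different levels are independent given $G$, so
\[
I(Z;C\mid G,Z')\le I(Z;C\mid G,Z_{-(j-1)}),\qquad I(Z';C\mid G,Z)\le I(Z';C\mid G,Z_{-j}).
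\]
Using~\eqref{eq:IH} and averaging over $a$, we obtain
\[
\frac1{2m}\sum_a\big\{\cH_j(Z_{j-1,a})-\cH_j(Z_{j,a})\big\}\le D(\ell_{j-1}+\ell_j).
\]
Bound the left side by Lemma~\ref{lem:surprise} and the right side by Lemma~\ref{lem:leak}. As $\Lambda_{j-1}-\Lambda_j=7Du$, this gives
\[
(7Du-u)R_j-\xi\le2Du\,(R_{j-1}+R_j)+2D\xi .
\]
Thus $4Du\,R_j\le2Du\,R_{j-1}+(2D+1)\xi$, which implies the stated recursion.

Iterating it gives $R_j\le2^{1-j}N+2\xi$. The bounds~\eqref{eq:counts} follow from $2^k\ge N^2$ and $2k\xi\le N$.
\end{IEEEproof}

\subsection{Decoding the message}

Let $\hat\Or_t$ agree with $\Or$ on $K_t\cup Q$ and with $\Or'_t$ elsewhere. Condition on $\Omega$, on all channel outputs and on $\Or'_1,\dots,\Or'_{t-1}$. The values of $\Or$ outside $Q$ are then independent with their prior distributions. Before step $t$ reaches phase~2, the experiment depends on these values only through the positions that it opens. Reading some coordinates of a product distribution adaptively, and replacing the rest by independent copies, preserves that distribution. Therefore $(\Omega,Y,\hat\Or_t)$ has the same distribution as $(\Omega,Y,\Or)$.

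Couple the eavesdropper's run with the reference experiment, and consider four events in the latter.
\begin{enumerate}
\item $\Dec^{\hat\Or_\tau}(Y,P)\ne M$. This has probability at most $\delta$, by the previous paragraph.
\item $q_\tau^{k+1}\ne\bot$. This implies $J_\tau\ne0$, so it has probability at most $3N/S=1/N$, by~\eqref{eq:counts}.
\item $J_t=k+1$ for some $t$. This has probability at most $2/N$, by~\eqref{eq:counts}.
\item Phase~1 makes more than $NT/\varepsilon$ queries in total. Each such query is new and lies in $Q$ with conditional probability at least $\varepsilon$. As $|Q|\le T$, their expected number is at most $T/\varepsilon$. So this event has probability at most $1/N$.
\end{enumerate}
If neither the third nor the fourth event occurs, then $\hat C=C_\tau$. If the second does not occur, the decoder behaves identically with $\Or_\tau$ and $\hat\Or_\tau$, since these tables differ only on $Q\setminus K_\tau$. The table $\Or_\tau$ is determined by $C_\tau$. Hence some function of $(\hat C,Y)$ equals $M$ with probability at least $1-\delta'$. By Fano's inequality,
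\[
H(M\mid\hat C,Y)\le h(\delta')+\delta'\ln(|\mathcal M|-1).
\]

The eavesdropper used neither $Y$ nor $Z_0$ to form $\hat C$. Their noises are therefore independent of $(M,\hat C,X^n)$. Apply Lemma~\ref{lem:ineq} with this triple in the role of $G$, with $F_0=\hat C$, $F_1=(\hat C,M)$, $Z=Z_0$, $Z'=Y$ and $\eta=1/8$. Both leakage terms vanish, so
\[
H(M\mid\hat C,Z_0)\le H(M\mid\hat C,Y).
\]
This proves the equivocation bound in Theorem~\ref{thm:main}. The statement for one bit follows from $\min\{p,1-p\}\le h(p)/(2\ln2)$. \hfill$\blacksquare$

\section{Binary Channels and One-Way Functions}
\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:binary}}

Suppose that $L=\lfloor\alpha/(12\rho^2)\rfloor\ge1$, and put $\theta=12\rho^2$. Let $V$ pass its input through $\mathrm{BSC}[1/2]$ and reveal the result $X'$ with probability $\theta$, erasing it otherwise. Both $V$ and $\mathrm{BSC}[\rho]$ are diffuse, and $|\mathcal V|=3$.

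The channel $\mathrm{BSC}[\rho]$ is $\mathrm{BSC}[1/2]$ followed by $\mathrm{BSC}[2\rho]$. We use the strong data processing inequality~\cite{ag}: if $U\to X'\to Y$ and the second channel is $\mathrm{BSC}[\gamma]$, then $I(U;Y)\le\gamma^2I(U;X')$. It gives
\[
I(U;Y)\le4\rho^2I(U;X')=\tfrac13\,\theta\,I(U;X'),
\]
so $W_B\preceq_{1/3}V$.

Among $L$ independent outputs of $V$, at least one is unerased with probability $p\le L\theta\le\alpha$. The eavesdropper generates these outputs as follows. When she sees the input, with probability $p/\alpha$ she samples them conditionally on not all being erased. In every other case she erases them all. Thus she has margin $L$.

For the first part, take $N=\max\{3,n,T,\lambda\}=\lambda^{O(1)}$. The margin condition of Theorem~\ref{thm:main} holds for all large $\lambda$, and $\delta'\to0$.

For the second part, repeat each input bit $B=\lceil8/\rho^2\rceil$ times. A majority vote errs with probability at most $e^{-\rho^2B/2}\le e^{-4}$. The eavesdropper sees the bit with probability at most $\alpha B\to0$. For large $\lambda$ it therefore suffices to code for a fixed pair: a binary symmetric channel with crossover probability $e^{-4}$, against $\mathrm{BEC}[0.01]$. With uniform input, the receiver's mutual information exceeds the eavesdropper's. For any such pair, there are codes whose error probability and leaked information decay exponentially in the block length~\cite{hayashi}. Take block length $\lambda$. \hfill$\blacksquare$

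\subsection{Proof of Theorem~\ref{thm:bb}}

Suppose that a construction exists, and let $f$ be a uniformly random length-preserving function. For each $\lambda$ the code can query only finitely many positions. By dominated convergence its error, averaged over $f$, tends to zero. It is therefore a polynomial family.

Theorem~\ref{thm:binary} gives an oracle algorithm $A$ that makes $\exp(O(\ln^5\lambda))$ queries on every input and whose error, averaged over $f$, tends to zero. By Fatou's lemma, for almost every $f$ the error of $A^f$ is below $1/4$ for infinitely many $\lambda$. So $\mathrm{Red}^{A^f,f}$ inverts almost every $f$ with non-negligible probability.

On a challenge of length $\nu$, the reduction calls $A$ only with $\lambda\le\nu^{O(1)}$. The combined algorithm thus makes $q=\exp(O(\ln^5\nu))$ queries to $f$. An algorithm with $q$ queries inverts a random function on $\nu$ bits with probability $O(q2^{-\nu})$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $f$ its success probability is at most $2^{-\nu/2}$ for all large $\nu$. This is a contradiction.

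For $\rho=(\ln\lambda)^{-5}$ and $\alpha=\rho/2$, we have $\alpha/(\rho^2\ln^4\lambda)=\frac12\ln\lambda\to\infty$. Since $1/(\rho-\alpha)=2\ln^5\lambda$, a construction running in time polynomial in $\lambda$ and $1/(\rho-\alpha)$ would be polynomial in $\lambda$ for this pair. \hfill$\blacksquare$

\section{Conclusions}
\label{sec:concl}

We have shown that a polylogarithmic margin in the less noisy ordering lets an eavesdropper break every wiretap code built from a random oracle, however adaptive its decoder. For binary symmetric and erasure channels with polynomially small parameters, this determines the exponent of the security threshold and separates it from the threshold under obfuscation. It also excludes fully black-box constructions from one-way functions with cost polynomial in the inverse distance from degradedness.

The main remaining question is whether the margin can be removed, which would give a separation for every fixed less noisy pair. Our attack needs a separate group of observations for each of its logarithmically many levels, and we do not know how to reuse them. It would also be interesting to reduce the number of queries from quasi-polynomial to polynomial, and to treat parties with quantum access to the oracle.

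\appendices
\section{Proof of Lemma~\ref{lem:mart}}

Taylor's formula gives $\phi(x,y)=(x-y)^2g(x,y)$, where
\[
g(x,y)=\int_0^1\frac{1-\theta}{y+\theta(x-y)}\,d\theta .
\]
Thus $g(x,y)\ge1/(2\max\{x,y\})$, and $g(x,y)\le1$ when $x,y\ge\frac12$.

Let $e_t=p_t-w_t$. Let $\sigma$ be the first $t$ with $|e_t|>\eta$, with $\sigma=\infty$ if there is none. Call the step from $t$ to $t+1$ \emph{early} if $t+1<\sigma$, and \emph{late} otherwise. Write $\Delta x=x_{t+1}-x_t$.

The function $\phi$ is jointly convex, so $\phi(p_t,w_t)$ is a nonnegative submartingale. If $|e_t|>\eta$, its value is at least $\phi(w_t\pm\eta,w_t)\ge\eta^2/4$, the sign being that of $e_t$. Doob's inequality gives
\begin{equation}
\Pr(\sigma<\infty)\le4\beta/\eta^2 .
\label{eq:doob}
\end{equation}

\emph{Early steps.} Let $\zeta(e)=e^2$ for $|e|\le1$ and $\zeta(e)=2|e|-1$ otherwise. For $w\in[\frac12,\frac32]$ and $w+e\ge0$ we have $\zeta(e)\le10\,\phi(w+e,w)$. Indeed, $\phi(w+e,w)\ge e^2/5$ when $|e|\le1$, and convexity in $e$ then gives $\phi(w+e,w)\ge|e|/5$ when $|e|>1$.

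The differences $\zeta(e_{t+1})-\zeta(e_t)-\zeta'(e_t)\Delta e$ are nonnegative, and they equal $(\Delta e)^2$ on early steps. Since $e_t$ is a martingale, summing them gives
\begin{equation}
\E\sum_{t\ \mathrm{early}}(\Delta e)^2\le\E\,\zeta(e_s)\le10\beta .
\label{eq:qv}
\end{equation}

On an early step, the denominators in the integrals for $g(p_{t+1},p_t)$ and $g(w_{t+1},w_t)$ have ratio in $[1-2\eta,1+2\eta]$. We also have $(x+y)^2\le(1+\eta)x^2+(2/\eta)y^2$. Both $(1+\eta)/(1-2\eta)$ and $(1+\eta)(1+2\eta)$ are at most $e^{4\eta}$, and $g(w_{t+1},w_t)\le1$. Therefore
\begin{align*}
\phi(p_{t+1},p_t)&\le e^{4\eta}\phi(w_{t+1},w_t)+(3/\eta)(\Delta e)^2,\\
\phi(w_{t+1},w_t)&\le e^{4\eta}\phi(p_{t+1},p_t)+(3/\eta)(\Delta e)^2 .
\end{align*}
By~\eqref{eq:qv}, the last terms contribute at most $30\beta/\eta\le4\beta/\eta^2$ in total.

\emph{Late steps.} Let $x$ be either $p$ or $w$, and let $\cG_t$ denote the filtration. For any $y>0$ determined by $\cG_t$,
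\[
\E[\phi(x_{t+1},y)\mid\cG_t]=\phi(x_t,y)+\E[\phi(x_{t+1},x_t)\mid\cG_t].
\]
On the event $\sigma<\infty$, put $y=x_{\sigma-1}$ if $\sigma\ge1$ and $y=1$ if $\sigma=0$. Applying the identity from time $\sigma$ onward gives
\begin{equation}
\E\sum_{t\ \mathrm{late}}\phi(x_{t+1},x_t)\le\E\big[\ind\{\sigma<\infty\}\,\phi(x_s,y)\big].
\label{eq:late}
\end{equation}

For $x=w$ we have $\phi(w_s,y)\le1$, so the right side of~\eqref{eq:late} is at most $4\beta/\eta^2$ by~\eqref{eq:doob}.

For $x=p$ we have $y\in[\frac14,\frac74]$. The inequality $\phi(p_s,6w_s)\ge0$ reads $p_s\ln6\le\phi(p_s,w_s)+5w_s$. Hence
\[
\phi(p_s,y)=\phi(p_s,w_s)+p_s\ln\frac{w_s}{y}+y-w_s\le2\phi(p_s,w_s)+9 .
\]
The right side of~\eqref{eq:late} is then at most $2\beta+36\beta/\eta^2\le38\beta/\eta^2$.

All terms $\phi(x_{t+1},x_t)$ are nonnegative, so these estimates remain valid when the steps are weighted by $\chi_t\in\{0,1\}$. Adding the early and late contributions proves both inequalities, with constant $42\le50$. \hfill$\blacksquare$

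\end{document}
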